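\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Tdef}{T^{\mathrm{def}}}
\newcommand{\Tram}{T^{\mathrm{ram}}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\ap}{\operatorname{ap}}
\newcommand{\cK}{\mathcal{K}}

\title{Quantifier elimination and independence in canonical expansions of NIP theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We settle two problems of Hrushovski on the canonical expansions of a first order theory. We prove that the minimal expansion with definable patterns of an NIP theory is the universal part of a complete NIP theory with quantifier elimination. We also prove that the canonical Ramsey expansion at a strictly minimal set need not be NIP. In fact, there is a decidable strictly minimal set such that, in every expansion which is Ramsey for colourings of points, one formula defines all finite binary relations. This comes from a coding theorem for sparse Steiner triple systems, which replaces colourings of tuples by colourings of points.
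\end{abstract}

\maketitle

In \cite{Hru19}, Hrushovski attached two canonical expansions to every theory $T$. The first one, $\Tdef$, is the least expansion in which the patterns omitted by an externally definable set can also be omitted by a definable one. When $T$ is stable, it merely names the algebraic imaginaries. The second one, $\Tram$, does the same for arbitrary sets: it is the least expansion in which every colouring becomes definable on some copy of the model. It extends to all theories the Ramsey expansions of Kechris, Pestov and Todor\v{c}evi\'c \cite{KPT}. The introduction of \cite{Hru19} ends with a list of open problems, two of which concern the behaviour of these expansions when $T$ is NIP. They are the subject of this paper.

By construction, $\Tdef$ is only a universal theory. Problem~(5) of the list asks for a proof that, when $T$ is NIP, it is the universal part of a complete theory with quantifier elimination. Shelah \cite{She} proved that naming \emph{all} externally definable sets of an NIP structure yields quantifier elimination. But $\Tdef$ names only a few of them, and there is no reason for the projection of a named set to be named. In Theorem~\ref{thm:def}, we obtain the expected completion. (Problem~(5) also asks for a description of the pattern types of NIP theories, which we do not address.)

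The full expansion $\Tram$ does not preserve NIP. Indeed, it defines a linear order, and Shelah and Simon \cite{SheSim} found a totally categorical theory all of whose linearly ordered expansions have the independence property. It is much less demanding to colour only the points of a strictly minimal set $D$, and Problem~(6) asks whether the canonical Ramsey expansion at such a $D$ is NIP. The classical examples suggest that it is. For pure sets, affine spaces, and projective spaces over finite fields, no expansion is needed at all, by the pigeonhole principle, the Hales--Jewett theorem and the Graham--Leeb--Rothschild theorem \cite{GLR}. In Theorem~\ref{thm:ram}, we show that the answer is nevertheless negative. For a suitable $D$, every expansion which is Ramsey at $D$ has the independence property in all arities, the strict order property and $\mathrm{TP}_2$, and is undecidable.

The first result is obtained by taking the projection given by Shelah's theorem and retracting it onto the core of $T$. The resulting set may no longer be the projection in the model we started with, but it is the projection in every existentially closed model.

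For the second result, we take $D$ to be a strongly minimal Steiner triple system of the kind built in \cite{Hru93}. Such a system is sparse, so its blocks can be oriented in such a way that each point has at most two ``parents''. Orientations of sparse structures go back to Evans \cite{Eva}, and Evans, Hubi\v{c}ka and Ne\v{s}et\v{r}il \cite{EHN} used them to find an $\omega$-categorical structure with no $\omega$-categorical Ramsey expansion. Their work and \cite{SheSim} are the closest earlier results. Our new observation is that, in every copy of the system, any word without immediate repetitions can be spelled along a chain of parents, and can be read back from the ends of that chain. The colour of a single point can then carry information about a whole tuple, and a pair of points can carry a whole finite relation.

The paper has two parts. The first one fixes the definitions and states the main results (Section~\ref{sec:background}), and then proves quantifier elimination (Section~\ref{sec:QE}). The second one is combinatorial. Section~\ref{sec:chains} constructs chains, Section~\ref{sec:coding} proves the coding theorem, and Section~\ref{sec:finite} applies it to Ramsey expansions. An appendix gives a complete construction of the strictly minimal set that we use.

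\part*{Canonical expansions of NIP theories}

\section{Background and main results}\label{sec:background}

Definable means definable without parameters. To simplify notation, all structures have one sort. Our reference for NIP is \cite{Sim}.

\subsection{Definability patterns}

Let $T$ be a complete $L$-theory and $M\models T$. As in \cite{Hru19}, we Morleyise $T$, so that it eliminates quantifiers. Let $S(M)$ be the many-sorted set whose sorts are the type spaces $S_x(M)$, for $x$ a finite tuple of variables. For $p\in S_x(M)$ and an $L$-formula $\phi(x,y)$, we write
\[d_p\phi:=\{b\in M^y\mid \phi(x,b)\in p\}.\]
The sets of this form are the \emph{externally definable} sets. They are closed under Boolean combinations and substitutions of variables.

\begin{definition}[Patterns and retracts]
A \emph{pattern} is a tuple of $L$-formulas $(\phi_1(x_1,y),\ldots,\phi_k(x_k,y);\alpha(y))$. It is \emph{omitted} by $(p_1,\ldots,p_k)$ if no $b\in\alpha(M)$ lies in all the sets $d_{p_i}\phi_i$.

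A sort preserving map $r:S(M)\to S(M)$ is a \emph{retraction} if $r\circ r=r$ and every pattern omitted by a tuple $(p_1,\ldots,p_k)$ is omitted by $(r(p_1),\ldots,r(p_k))$. Its image is called a \emph{retract} of $S(M)$.
\end{definition}

Given a retract $J$, let $M_J$ be the expansion of $M$ by all the sets $d_p\phi$ with $p\in J$, and let $L_J$ be its language. The \emph{core} of $T$, defined in \cite{Hru19}, can be realised as a retract $J$ of $S(M)$, and $\Tdef$ is the universal theory of the corresponding $M_J$. We will not need anything else about the core, since our proofs apply to every retract. The hypothesis of NIP is used through the following theorem.

\begin{fact}[\cite{She}, see also \cite{CheSim}]\label{fact:Shelah}
If $T$ is NIP, then every coordinate projection of an externally definable subset of $M^n$ is externally definable.
\end{fact}

\subsection{Ramsey expansions}

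\begin{definition}[Ramsey expansion]\label{def:Ramsey}
Let $M$ be an $L$-structure with universe $D$. An expansion $M'$ of $M$ is \emph{Ramsey at $D^k$} if, for every finite tuple $A$ of subsets of $D^k$, there is a tuple $B$ of subsets of $D^k$, definable in $M'$, such that every universal sentence true in $(M,A)$ is true in $(M,B)$.
\end{definition}

By compactness, the conclusion says that $(M,B)$ embeds into an elementary extension of $(M,A)$. This extension can also be taken elementary for any further structure on $M$.

In \cite{Hru19}, a theory is called Ramsey at $D$ if every maximal universal theory of a tuple of subsets of $D$ asserts that these subsets are definable. The universal theory of any tuple of subsets extends to a maximal one. Hence every expansion of $M$ to a model of a theory which is Ramsey at $D$ satisfies Definition~\ref{def:Ramsey} for $k=1$. This applies in particular to the canonical Ramsey expansion at $D$, whose minimality will play no role.

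Recall that $D$ is \emph{strictly minimal} if it is strongly minimal, $\acl(\emptyset)=\emptyset$, and $\acl(a)=\{a\}$ for all $a\in D$.

\subsection{Steiner triple systems}

A \emph{Steiner triple system} is a set with a family of three element subsets, called blocks, such that any two distinct points lie on exactly one block. We view it as a structure with one ternary relation $R$. For $x\neq y$, the third point of the block through $x$ and $y$ is denoted $x\cdot y$, and we set $x\cdot x=x$. For each $a$, the map $x\mapsto x\cdot a$ is an involution. A \emph{subsystem} is a subset closed under this operation. The image of an embedding between Steiner triple systems is a subsystem.

\begin{definition}[Sparse system]
A Steiner triple system is \emph{sparse} if every finite set $X$ of points contains at most $|X|$ blocks.
\end{definition}

\subsection{New results about $\Tdef$ and $\Tram$}

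\begin{theorem}\label{thm:def}
Let $T$ be a complete NIP theory. Then $\Tdef$ is the universal part of a complete theory $T^+\supseteq T$ which eliminates quantifiers. Moreover, $T^+$ is NIP and each of its types over $\emptyset$ has a $\emptyset$-definable global extension.
\end{theorem}

\begin{proof}
The first assertion is Proposition~\ref{prop:QE}, whose hypothesis holds by Fact~\ref{fact:Shelah}. The others are Corollaries~\ref{cor:NIP} and~\ref{cor:types}.
\end{proof}

\begin{theorem}\label{thm:ram}
There is a complete decidable theory $T$, whose universe $D$ is strictly minimal, with the following property. Let $M'$ be any expansion of a model of $T$ which is Ramsey at $D$. Then:
\begin{enumerate}
\item there is a formula $\eta(x,x';y,z)$ such that every finite subset of $D^2$ is defined in $M'$ by an instance of $\eta$;
\item the theory of $M'$ has the $k$-independence property for all $k\geq 1$, the strict order property and $\mathrm{TP}_2$, and it is undecidable;
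\item $M'$ is Ramsey at $D^k$ for all $k\geq 1$.
\end{enumerate}
In particular, the canonical Ramsey expansion of $T$ at $D$ is not NIP.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:exists} provides a complete decidable strictly minimal theory of sparse Steiner triple systems. For every infinite sparse Steiner triple system, (1) is Theorem~\ref{thm:finite}, (2) is Corollary~\ref{cor:wild}, and (3) is Corollary~\ref{cor:arity}.
\end{proof}

\section{Quantifier elimination in $\Tdef$}\label{sec:QE}

In this section, we fix $M\models T$ and a retraction $r$ of $S(M)$ with image $J$. Let $U$ be the universal theory of $M_J$. We assume throughout that
\begin{equation}\label{eq:proj}
\text{projections of externally definable sets in $M$ are externally definable.}
\end{equation}

\begin{lemma}\label{lem:transfer}
Every universal sentence true in $(M,d_{p_1}\phi_1,\ldots,d_{p_k}\phi_k)$ is true in $(M,d_{r(p_1)}\phi_1,\ldots,d_{r(p_k)}\phi_k)$.
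\end{lemma}

\begin{proof}
Let $P_1,\ldots,P_k$ be the new predicates. A universal sentence is a conjunction of sentences of the form $\forall y\,\neg(\alpha(y)\wedge\bigwedge_j\pm P_{i_j}(y_j))$, where $\alpha$ is an $L$-formula and each $y_j$ is a tuple of variables from $y$. Such a sentence says that $(p_{i_j})_j$ omits the pattern consisting of $\alpha$ and the formulas $\pm\phi_{i_j}(x_{i_j},y_j)$. This is preserved by $r$.
\end{proof}

Since $r$ fixes $J$ pointwise, the lemma remains true when the sentence also mentions predicates of $L_J$, interpreted in the same way on both sides.

\begin{lemma}\label{lem:predicate}
For every quantifier free $L_J$-formula $\chi(y,z)$, there is a predicate $Q_\chi(y)$ of $L_J$ such that:
\begin{enumerate}
\item $U\vdash\chi(y,z)\to Q_\chi(y)$;
\item if $\zeta(y,w)$ is quantifier free and $U\vdash\neg(\chi(y,z)\wedge\zeta(y,w))$, then $U\vdash\neg(Q_\chi(y)\wedge\zeta(y,w))$;
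\item if $\chi$ is an $L$-formula and $\alpha(y)$ is a quantifier free $L$-formula equivalent to $\exists z\,\chi$ modulo $T$, then $U\vdash Q_\chi\leftrightarrow\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $\chi(M_J)$ is externally definable. By \eqref{eq:proj}, its projection to the variables $y$ is of the form $d_q\psi$ for some $q\in S(M)$. Let $Q_\chi$ be the predicate naming $d_{r(q)}\psi$.

Interpret a new predicate $P$ as $d_q\psi$. Then $(M_J,P)$ satisfies the universal closure of $\chi(y,z)\to P(y)$. Under the hypothesis of (2), it satisfies that of $\neg(P(y)\wedge\zeta(y,w))$, and under the hypothesis of (3), that of $P\leftrightarrow\alpha$. By Lemma~\ref{lem:transfer}, these sentences remain true when $P$ is replaced by $Q_\chi$, so they belong to $U$.
\end{proof}

Let $T^+$ consist of $U$ and all the sentences $\forall y\,(Q_\chi(y)\to\exists z\,\chi(y,z))$.

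\begin{proposition}\label{prop:QE}
The theory $T^+$ is complete, eliminates quantifiers and contains $T$. Its universal part is $U$.
\end{proposition}

\begin{proof}
We start by checking that it has enough models.

\begin{claim}
Every existentially closed model $N$ of $U$ is a model of $T^+$.
\end{claim}

\begin{proof}
Let $b\in Q_\chi(N)$ and assume that $N\not\models\exists z\,\chi(b,z)$. Then no extension of $N$ to a model of $U$ satisfies $\exists z\,\chi(b,z)$. By compactness, there are a quantifier free formula $\zeta(y,w)$ and a tuple $c\in N$ such that $N\models\zeta(b,c)$ and $U\vdash\neg(\chi(y,z)\wedge\zeta(y,w))$. By Lemma~\ref{lem:predicate}(2), we have $N\models\neg(Q_\chi(b)\wedge\zeta(b,c))$, a contradiction.
\end{proof}

Every model of $U$ extends to an existentially closed one, so the universal part of $T^+$ is $U$. By Lemma~\ref{lem:predicate}(1), $T^+$ proves $Q_\chi(y)\leftrightarrow\exists z\,\chi(y,z)$, so it eliminates quantifiers. Any two models of $T^+$ embed into an elementary extension of $M_J$, and hence into a common model of $T^+$. These embeddings are elementary, so $T^+$ is complete.

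Finally, $T$ is axiomatised by its universal part and the sentences $\forall y\,(\alpha\to\exists z\,\chi)$, for $\alpha$ and $\chi$ as in Lemma~\ref{lem:predicate}(3). So $T\subseteq T^+$.
\end{proof}

\begin{corollary}\label{cor:NIP}
If $T$ is NIP, so is $T^+$.
\end{corollary}

\begin{proof}
It suffices to consider a quantifier free formula $\chi(x,y)$. In $M_J$, it defines the trace of an $L$-formula with parameters in an elementary extension. So, for some $n$, it shatters no set of size $n$. This is expressed by a sentence of $U$.
\end{proof}

Quantifier elimination also allows us to obtain complete definable types from the definable patterns of \cite{Hru19}.

\begin{corollary}\label{cor:types}
Every type $p(x)$ over $\emptyset$ in $T^+$ has a $\emptyset$-definable global extension.
\end{corollary}

\begin{proof}
Let $N\models T^+$ extend $M_J$ and contain a realisation $a$ of $p$. Let $\chi(x,y)$ be quantifier free. We first show that $\chi(a,M)$ is externally definable in the $L$-structure $M$. Choose an $L$-formula $\phi(u,x,y)$ such that $\chi(M_J)$ is the trace of an instance of $\phi$. For every $n$,
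\[M_J\models\forall x_1y_1\ldots x_ny_n\,\exists u\bigwedge_{i\leq n}\bigl(\chi(x_i,y_i)\leftrightarrow\phi(u,x_i,y_i)\bigr).\]
As $T$ eliminates quantifiers, this sentence is equivalent modulo $T$ to a universal one, so it holds in $N$. By compactness, $\chi(a,M)=\phi(c,a,M)$ for some $c$ in an elementary extension of the $L$-reduct of $N$, which is itself an elementary extension of $M$.

Write $\chi(a,M)=d_q\psi$ and let $\theta_\chi(y)$ be the predicate naming $d_{r(q)}\psi$. Given $\chi_1,\ldots,\chi_n$ and a choice of signs, let $\zeta(y_1,\ldots,y_n)$ be a quantifier free formula equivalent in $T^+$ to $\exists x\bigwedge_i\pm\chi_i(x,y_i)$. Any tuples $b_i\in M$ such that $N\models\bigwedge_i\pm\chi_i(a,b_i)$ satisfy $\zeta$ in $N$, and hence in $M_J$. By Lemma~\ref{lem:transfer},
\[U\vdash\bigwedge_i\pm\theta_{\chi_i}(y_i)\to\zeta(y_1,\ldots,y_n).\]
So the scheme $\chi\mapsto\theta_\chi$ defines a consistent, and therefore complete, type over every model of $T^+$. If $\chi(x)\in p$ and $y$ is a dummy variable, then $\chi(a,M)=M$ and $U\vdash\forall y\,\theta_\chi(y)$. Thus this type extends $p$.
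\end{proof}

\part*{Colourings of sparse Steiner triple systems}

\section{Orientations and chains}\label{sec:chains}

\begin{definition}[Orientation]
An \emph{orientation} of a Steiner triple system is an injective map which assigns to every block one of its points, called its \emph{apex}. If $t$ is the apex of $\{t,x,y\}$, we call $x$ and $y$ the \emph{parents} of $t$.
\end{definition}

In a sparse system, any $n$ blocks cover at least $n$ points. By Hall's marriage theorem for families of finite sets, every sparse system therefore has an orientation. We view an oriented system as a structure with a binary relation for parenthood. Oriented systems form an elementary class. Each point has either no parent or exactly two, and for all $x\neq y$:
\begin{equation}\label{eq:tri}
\parbox{0.8\textwidth}{exactly one of the following holds: $x$ is a parent of $y$; $y$ is a parent of $x$; $x$ and $y$ are the parents of $x\cdot y$.}
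\end{equation}

\begin{definition}[Chain]
A \emph{chain} of length $m\geq 0$ from $v_0$ to $v_m$ is a sequence $(v_0,\ldots,v_m)$ such that $v_{i-1}$ is a parent of $v_i$ for $1\leq i\leq m$. Its \emph{word} is $(a_1,\ldots,a_m)$, where $a_i=v_{i-1}\cdot v_i$ is the other parent of $v_i$.
\end{definition}

Only finitely many chains of a given length end at a given point. The next proposition shows that chains can be found in any infinite subsystem. Note that the parents of a point of the subsystem may lie outside of it.

\begin{proposition}\label{prop:spell}
Let $N$ be an infinite subsystem of an oriented system $M$ and let $X\subseteq M$ be finite. Let $a_1,\ldots,a_m\in N$ satisfy $a_i\neq a_{i+1}$ for all $i<m$. Then there is a chain $(v_0,\ldots,v_m)$ in $N\setminus X$ with word $(a_1,\ldots,a_m)$ such that no $a_i$ is a parent of $v_0$.
\end{proposition}

\begin{proof}
Let $S=\{a_1,\ldots,a_m\}$. We may assume that $X$ contains $S$ and all the parents of elements of $S$.

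Among $n$ points, at most $2n$ pairs are related by parenthood, so no six points are pairwise related. By Ramsey's theorem, there is an infinite $I\subseteq N\setminus S$ no element of which is a parent of another. Fix $b\in I$. By \eqref{eq:tri}, for every $b'\in I\setminus\{b\}$, the parents of $b\cdot b'$ are $b$ and $b'$. So infinitely many $z\in N$ have no parent in $S$.

For such a $z$, define $v_0=z$ and $v_i=v_{i-1}\cdot a_i$. Each $v_i$ is an injective function of $z$, so we can choose $z$ such that no $v_i$ lies in $X$.

Let us prove by induction on $i\geq 1$ that the parents of $v_i$ are $v_{i-1}$ and $a_i$. Since $v_{i-1}\notin X$, it is neither equal to $a_i$ nor a parent of $a_i$. Moreover, $a_i$ is not a parent of $v_{i-1}$. For $i=1$, this is the choice of $z$. For $i>1$, the parents of $v_{i-1}$ are $v_{i-2}\notin X$ and $a_{i-1}\neq a_i$. We conclude by \eqref{eq:tri}.
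\end{proof}

\section{Coding relations by colours}\label{sec:coding}

We first show that an orientation can be recovered from a colouring of the points.

\begin{lemma}\label{lem:apex}
There is a quantifier free formula $\ap(t,x,y)$, in the language with $R$ and $18$ unary predicates, with the following property. In every oriented system $M$, the predicates can be interpreted so that $\ap(t,x,y)$ holds if and only if $x$ and $y$ are the two parents of $t$.
\end{lemma}

\begin{proof}
Join each point to the parents of its parents. By \eqref{eq:tri}, this graph has no loops. Any $n$ points span at most $4n$ edges, so every finite subgraph has a vertex of degree at most $8$. By induction and compactness, the graph has a proper colouring $\kappa:M\to\{1,\ldots,9\}$. Let $K(t)$ be the set of colours of the parents of $t$. The predicates are $\kappa(t)=i$ and $i\in K(t)$, for $1\leq i\leq 9$, and $\ap(t,x,y)$ is
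\[R(t,x,y)\wedge\kappa(x)\in K(t)\wedge\kappa(y)\in K(t).\]
This formula holds if $t$ is the apex of the block $\{t,x,y\}$. If the apex is $x$, then every parent of $t$ is joined to $x$, so $\kappa(x)\notin K(t)$. The case where the apex is $y$ is symmetric.
\end{proof}

The colours do not distinguish between the two parents of a point. To read a tuple off a chain without ambiguity, we insert a separator between its entries. For $k\geq 1$, $x=(x_1,\ldots,x_k)$ and a point $s$, let
\[w(s,x):=(s,x_1,s,x_2,\ldots,s,x_k,s).\]

\begin{definition}[Code]
A point $t$ \emph{codes} the $k$-tuple $x$ if, for some $s$, there is a chain with word $w(s,x)$ ending at $t$.
\end{definition}

\begin{lemma}\label{lem:unique}
Let $N$ be an infinite subsystem of an oriented system $M$ and let $x\in N^k$. There are $s\in N$ and a chain in $N$ with word $w(s,x)$ whose last point codes no element of $M^k$ other than $x$.
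\end{lemma}

\begin{proof}
Choose $s\in N$ which is neither one of the $x_j$ nor a parent of one of them. Let $m=2k+1$ and let $X$ be the set of parents of parents of $s$. By Proposition~\ref{prop:spell}, there is a chain $(v_0,\ldots,v_m)$ in $N\setminus X$ with word $w(s,x)$. Let $(u_0,\ldots,u_m)$ be any chain in $M$ with $u_m=v_m$ and with word of the form $w(s',x')$. We prove that $u_i=v_i$ by descending induction on $i$; this implies $x'=x$.

Comparing the parents of $v_m$, we get $\{u_{m-1},s'\}=\{v_{m-1},s\}$. Assume that $u_{m-1}=s$ and $s'=v_{m-1}$. As $m-2$ is odd, $s'$ is a parent of $u_{m-2}$, which is a parent of $u_{m-1}=s$. So $v_{m-1}\in X$, a contradiction. Hence $s'=s$ and $u_{m-1}=v_{m-1}$.

Now let $1\leq i<m$ and assume that $u_i=v_i$. If $i$ is odd, then $u_{i-1}=u_i\cdot s=v_{i-1}$. If $i=2j$, then $u_{i-1}$ is either $v_{i-1}$ or $x_j$. But $s$ is a parent of $u_{i-1}$ and not of $x_j$, so $u_{i-1}=v_{i-1}$.
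\end{proof}

\begin{theorem}\label{thm:coding}
For every $k\geq 1$, there is an existential formula $\eta_k(x_1,\ldots,x_k)$, in the language with $R$ and $19$ unary predicates, with the following property. Let $M$ be an oriented system and $E\subseteq M^k$. There is a tuple $A$ of $19$ subsets of $M$ such that, for every elementary extension $(M^*,E^*,A^*)$ of $(M,E,A)$ and every infinite subsystem $N$ of $M^*$, the formula $\eta_k$ defines $E^*\cap N^k$ in the structure $(N,A^*\cap N)$.
\end{theorem}

\begin{proof}
The first $18$ sets are given by Lemma~\ref{lem:apex}. The last one is
\[C:=\{t\in M\mid\text{every $k$-tuple coded by $t$ lies in $E$}\}.\]
The meaning of $\ap$ and the definition of $C$ are first order, so they remain valid in $M^*$. Let $m=2k+1$, write $w(s,x)=(a_1,\ldots,a_m)$, and let $\eta_k(x)$ be
\[\exists s\,\exists v_0\ldots v_m\;\Bigl(C(v_m)\wedge\bigwedge_{i=1}^m\ap(v_i,v_{i-1},a_i)\Bigr).\]

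If $\eta_k(x)$ holds in $N$, it holds in $M^*$. Then some point of $C^*$ codes $x$, so $x\in E^*$. Conversely, let $x\in E^*\cap N^k$ and apply Lemma~\ref{lem:unique} to $N\subseteq M^*$. The last point of the resulting chain codes only $x$, so it lies in $C^*$. This chain and $s$ witness $\eta_k(x)$ in $N$.
\end{proof}

In the rest of this part, $L$ is any language containing $R$, and $M$ is an $L$-structure whose universe $D$ is an infinite sparse Steiner triple system. We fix an orientation of $M$, which need not be definable.

\begin{corollary}\label{cor:arity}
Let $M'$ be an expansion of $M$ which is Ramsey at $D$, and let $E_1,\ldots,E_n\subseteq D^k$. Then there are an elementary extension $(M^*,E_1^*,\ldots,E_n^*)$ of the oriented structure $(M,E_1,\ldots,E_n)$ and an $L$-embedding $f:M\to M^*$ such that every $f^{-1}(E_i^*)$ is definable in $M'$. In particular, $M'$ is Ramsey at $D^k$.
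\end{corollary}

\begin{proof}
Let $A$ list all the sets that Theorem~\ref{thm:coding} provides for $E_1,\ldots,E_n$, and let $B$ be as in Definition~\ref{def:Ramsey}. By compactness, there is an embedding $f$ of $(M,B)$ into $(M^*,A^*)$, where $M^*$ is an elementary extension of $M$ with its orientation, $A$ and the $E_i$. The image of $f$ is an infinite subsystem. So $f^{-1}(E_i^*)$ is defined by $\eta_k$ in terms of $R$ and $B$.

The last assertion holds because universal sentences pass to substructures.
\end{proof}

\section{Finite relations and the independence property}\label{sec:finite}

We now apply the coding theorem to a relation which reads words of unbounded length. Let $E(x,x',y,z)$ hold in $M$ if there is a chain from $z$ to $y$, of minimal length among such chains, whose word $(a_1,\ldots,a_m)$ satisfies $(x,x')=(a_{4i+1},a_{4i+3})$ for some $i\geq 0$.

\begin{proposition}\label{prop:lists}
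Let $(M^*,E^*)$ be an elementary extension of the oriented structure $(M,E)$ and let $N$ be an infinite subsystem of $M^*$. For every finite $F\subseteq N^2$, there are $y,z\in N$ such that $F=\{(x,x')\mid E^*(x,x',y,z)\}$.
\end{proposition}

\begin{proof}
If $F$ is empty, take $y=z$. Otherwise, write $F=\{(b_i,c_i)\mid i<n\}$ and choose $s\in N$ distinct from all the $b_i$ and $c_i$. Let $m=4n$ and
\[(a_1,\ldots,a_m):=(b_0,s,c_0,s,\ldots,b_{n-1},s,c_{n-1},s).\]
Let $X$ be the finite set of points of $M^*$ from which there is a chain of length at most $m$ to some $a_i$. Let $(v_0,\ldots,v_m)$ be given by Proposition~\ref{prop:spell}, and set $z=v_0$ and $y=v_m$.

\begin{claim}
The chain $(v_0,\ldots,v_m)$ is the only chain in $M^*$ of length at most $m$ from $z$ to $y$.
\end{claim}

\begin{proof}
Let $(u_0,\ldots,u_l)$ be such a chain. Let $j<l$ and assume that $u_{l-j}=v_{m-j}$. Then $u_{l-j-1}$ is either $v_{m-j-1}$ or $a_{m-j}$. In the second case, $z=u_0$ would lie in $X$. So, by induction, $u_{l-j}=v_{m-j}$ for all $j\leq l$. In particular, $v_0=v_{m-l}$. If $l<m$, it follows that $a_{m-l}$ is a parent of $v_0$, which is excluded. Hence $l=m$ and the two chains coincide.
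\end{proof}

Consider the following statement: if there is exactly one chain of length at most $m$ from $z$ to $y$, and it has length $m$, then the pairs $(x,x')$ satisfying $E(x,x',y,z)$ are exactly the pairs of letters in positions $4i+1$ and $4i+3$ of its word. For fixed $m$, this is a first order sentence true in $M$. It therefore holds in $M^*$, and the proposition follows.
\end{proof}

\begin{theorem}\label{thm:finite}
Let $M'$ be an expansion of $M$ which is Ramsey at $D$. There is a formula $\eta(x,x';y,z)$ such that every finite subset of $D^2$ is defined in $M'$ by an instance of $\eta$.
\end{theorem}

\begin{proof}
Apply Corollary~\ref{cor:arity} to $E$, and let $\eta$ define $f^{-1}(E^*)$ in $M'$. Then apply Proposition~\ref{prop:lists} to $N=f(M)$.
\end{proof}

\begin{corollary}\label{cor:wild}
Let $M'$ be an expansion of $M$ which is Ramsey at $D$. The theory of $M'$ has the $k$-independence property for all $k\geq 1$, the strict order property and $\mathrm{TP}_2$, and it is undecidable.
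\end{corollary}

\begin{proof}
Index the elements of a finite $F\subseteq D^k$ by distinct points of $D$. Each coordinate is a finite function of the index, so $F$ is defined by an instance of
\[\exists u\bigwedge_{j\leq k}\eta(u,x_j;y_j,z_j).\]
This formula shatters all finite $k$-dimensional boxes, so it has the $k$-independence property.

Inclusion between instances of $\eta$ is a definable preorder with arbitrarily long chains, which gives the strict order property.

Let $\phi(y,z;x,x')$ say that $\eta(\,\cdot\,,\,\cdot\,;y,z)$ is the graph of a partial function sending $x$ to $x'$. For distinct points $(b_i)_{i<\omega}$, the array $(\phi(y,z;b_i,b_j))_{i,j}$ has $2$-inconsistent rows and finitely satisfiable paths. This gives $\mathrm{TP}_2$.

Finally, consider the non empty structures with universe $\{x\mid\eta(x,x;y,z)\}$ and binary relation induced by $\eta(\,\cdot\,,\,\cdot\,;y',z')$. They include all finite structures with one binary relation. The set of sentences true in all of them reduces to the theory of $M'$. It contains the valid sentences and excludes those which fail in some finite structure. By Trakhtenbrot's theorem (see \cite{BGG}), these two sets are recursively inseparable.
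\end{proof}

\begin{remark}
Strong minimality was not used in this part. The results also apply, for example, to free Steiner triple systems. Sparseness is essential: the projective space over $\mathbb{F}_2$ and the affine space over $\mathbb{F}_3$ of infinite dimension are strictly minimal Steiner triple systems which are already Ramsey at $D$.
\end{remark}

\begin{question}
Is there a strictly minimal set $D$ which is not Ramsey at $D$, but whose canonical Ramsey expansion at $D$ is NIP?
\end{question}

\appendix
\part*{Appendix}

\section{A strictly minimal Steiner triple system}

Systems of the kind we need appear in \cite[Section~5.2]{Hru93}. That they are $2$-transitive Steiner triple systems is explained in \cite{Bal}, where Mermelstein is credited for noticing the Steiner property; see also \cite{BalPao}. For completeness, we construct one such theory. The method is Hrushovski's, and the presentation follows Ziegler \cite{Zie}.

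A \emph{partial system} is a set with a family of three element blocks, any two of which share at most one point. For subsets $C$ and $X$, with $X$ finite, let $\delta(X/C)$ be $|X\setminus C|$ minus the number of blocks contained in $C\cup X$ but not in $C$. Let $\delta(X)=\delta(X/\emptyset)$. We have
\begin{gather*}
\delta(X\cup Y/C)=\delta(X/C)+\delta(Y/C\cup X),\\
\delta(X/C')\leq\delta(X/C)\quad\text{whenever $C\subseteq C'$ and $X\cap C=X\cap C'$.}
\end{gather*}
We call $C$ \emph{strong} in $N$, and write $C\leq N$, if $\delta(X/C)\geq 0$ for all finite $X\subseteq N$. By the two properties above, this relation is transitive. Let $\cK$ be the class of partial systems in which $\delta(X)\geq 2$ whenever $|X|\geq 2$. In a member of $\cK$, every finite set is contained in a finite strong set, namely any finite superset with minimal $\delta$.

\begin{definition}[Primitive sets]
A non empty finite set $X$ disjoint from $C$ is \emph{primitive} over $C$ if $\delta(X/C)=0$ and $\delta(Y/C)>0$ for all non empty $Y\subsetneq X$. Its \emph{base} is the set of points of $C$ which lie on a block of $C\cup X$ meeting $X$. We call $(B,X)$ a \emph{good pair} if $X$ is primitive over $B$ with base $B$.
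\end{definition}

A primitive set $X$ forms a good pair with its base $B$, and $|B|\leq 2|X|$. If $|X|=1$, then $B\cup X$ is a block. If $|X|\geq 2$, then no block consists of one point of $X$ and two points of $B$. For every non empty $Y\subsetneq X$, we have
\begin{equation}\label{eq:neg}
\delta(X/B\cup Y)=-\delta(Y/B)<0.
\end{equation}

\begin{lemma}\label{lem:inout}
Let $(B,X)$ be a good pair in $N$ and assume that $B\subseteq C\leq N$. Then $X$ is either contained in $C$ or disjoint from $C$. In the second case, $X$ is primitive over $C$ with base $B$, and $C\cup X\leq N$.
\end{lemma}

\begin{proof}
We have $0\leq\delta(X/C)\leq\delta(X/B\cup(X\cap C))$, so the first assertion follows from \eqref{eq:neg}. If $X\cap C=\emptyset$, we get $\delta(X/C)=\delta(X/B)=0$. So every block of $C\cup X$ meeting $X$ lies in $B\cup X$, and $C\cup X\leq N$ by additivity.
\end{proof}

\begin{definition}[Bundle]
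A \emph{bundle} over a finite set $B$ is a family of $\delta(B)+1$ pairwise disjoint sets $Y_i$ of size at least $2$, such that the $(B,Y_i)$ are good pairs and the $B\cup Y_i$ are isomorphic over $B$. Let $\cK_0$ be the class of members of $\cK$ which contain no bundle.
\end{definition}

\begin{lemma}\label{lem:bundle}
Let $C\leq N\in\cK$. Every bundle in $N$ over a set $B\not\subseteq C$ has a member disjoint from $C$.
\end{lemma}

\begin{proof}
Assume not. Let $r$ be the number of members contained in $C$ and $s$ the number of other members. Fix $b\in B\setminus C$. For each member $Y\subseteq C$, some block of $B\cup Y$ contains $b$ and meets $Y$. These $r$ blocks are distinct, and are contained in $B\cup C$ but neither in $B$ nor in $C$. So
\[\delta(B/C)\leq\delta(B/B\cap C)-r\leq\delta(B)-r.\]
Now add the $s$ other members to $B$, one at a time. By \eqref{eq:neg}, each of them lowers $\delta(\,\cdot\,/C)$ by at least one. We reach a value at most $\delta(B)-r-s=-1$, contradicting $C\leq N$.
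\end{proof}

Let $M\in\cK$ and let $(A,X)$ be a good pair with $A\cup X\in\cK$, $A\subseteq M$ and $X\cap M=\emptyset$. If $|X|=1$, assume also that $A$ is not contained in a block of $M$. Let $M[X]$ be the set $M\cup X$, whose blocks are those of $M$ and those of $A\cup X$. It is a partial system, $M\leq M[X]$, and $X$ is primitive over $M$ with base $A$.

Moreover, $M[X]\in\cK$. Indeed, let $Z\subseteq M[X]$ be finite with $|Z|\geq 2$. If $|Z\cap M|\geq 2$, then $\delta(Z)\geq\delta(Z\cap M)\geq 2$. If $Z\subseteq A\cup X$, then $\delta(Z)\geq 2$ by hypothesis. In the remaining case, $Z\cap M$ is a single point outside $A$, and $\delta(Z)=1+\delta(Z\cap X)\geq 2$.

\begin{lemma}\label{lem:cases}
Assume that $M\in\cK_0$ and that $M[X]$ contains a bundle over $B$. Then one of the following holds:
\begin{enumerate}
\item $B=A$ and $X$ is a member of the bundle;
\item $B$ meets $X$, $B\subseteq A\cup X$, and some member is contained in $X$.
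\end{enumerate}
\end{lemma}

\begin{proof}
If $B\subseteq M$, some member $Y$ is not contained in $M$. By Lemma~\ref{lem:inout}, $Y\subseteq X$ and $Y$ is primitive over $M$ with base $B$. So $Y=X$ and $B=A$. If $B\not\subseteq M$, then by Lemma~\ref{lem:bundle} some member is contained in $X$. Every point of $B$ lies on a block meeting that member, so $B\subseteq A\cup X$.
\end{proof}

In particular, if $M\in\cK_0$ and $|X|=1$, then $M[X]\in\cK_0$. In general, a bundle in $M[X]$ has at most $2|X|+1$ members, each of size at most $|X|$. So its existence is a first order condition on $A$ in $M$.

Let $T$ be the recursively axiomatised theory saying that:
\begin{enumerate}
\item $M$ is an infinite Steiner triple system in $\cK_0$;
\item for every good pair $(A,X)$ with $A\cup X\in\cK$ and $|X|\geq 2$, and every embedding of $A$ into $M$, the partial system $M[X]$ contains a bundle.
\end{enumerate}

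This theory is consistent. Start from a countably infinite set $M_0$ with no blocks, and build a chain $(M_n)_n$ in $\cK_0$. Consider each good pair $(A,X)$, with $A\cup X\in\cK$ and $A$ embedded in some $M_n$, at infinitely many stages. At such a stage, pass to $M_n[X]$ if it is defined and lies in $\cK_0$. In the union, any two points lie on a block. A pair with $|X|\geq 2$ can be used at most $\delta(A)$ times, so at some stage $M_n[X]$ contains a bundle, and (2) holds.

\begin{lemma}\label{lem:amalg}
Let $M\models T$ and let $C\leq M$ be finite. Let $C\cup X\in\cK_0$, where $X$ is primitive over $C$. Then $C\cup X$ embeds into $M$ over $C$, with strong image.
\end{lemma}

\begin{proof}
We may assume that $X\cap M=\emptyset$. Let $A$ be the base of $X$. By Lemma~\ref{lem:inout}, it suffices to find a copy $Y\subseteq M$ of $X$ over $A$ which is not contained in $C$. If $|X|=1$, take the third point of the block of $M$ through $A$. It is not in $C$, because $C\cup X$ is a partial system.

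If $|X|\geq 2$, then $M[X]$ contains a bundle over some set $B$. Every block of $M[X]$ meeting $X$ lies in $C\cup X$, so $C\leq M$ implies $C\cup X\leq M[X]$. By Lemma~\ref{lem:cases}, $B\subseteq C\cup X$. As $C\cup X\in\cK_0$, some member $Y$ is not contained in $C\cup X$. By Lemma~\ref{lem:inout}, $Y\subseteq M\setminus C$. No block meets both $X$ and $Y$, so $B$ does not meet $X$. We are therefore in case~(1) of Lemma~\ref{lem:cases}, and $Y$ is the required copy.
\end{proof}

\begin{proposition}\label{prop:exists}
The theory $T$ is complete, decidable and strictly minimal. Its models are sparse Steiner triple systems.
\end{proposition}

\begin{proof}
Sparseness is the inequality $\delta\geq 0$. Let $M\models T$ and let $C\leq M$ be finite. Call $x\in M\setminus C$ \emph{free} over $C$ if $\delta(x/C)=1$ and $C\cup\{x\}\leq M$.

Every finite strong $C'\supseteq C$ is reached from $C$ through strong sets, by steps which add either a primitive set or a free point. Indeed, if some non empty $X\subseteq C'\setminus C$ satisfies $\delta(X/C)=0$, a minimal such $X$ is primitive and $C\cup X$ is strong. Otherwise, every point of $C'\setminus C$ is free over $C$.

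A set $X\subseteq M$ which is primitive over $C$, with base $A$, is algebraic over $C$. Indeed, since $C\cup X\leq M$, Lemma~\ref{lem:inout} shows that distinct copies of $X$ over $C$ are disjoint. So there are at most $\delta(A)$ of them if $|X|\geq 2$, and only one if $|X|=1$.

If $x\notin C$ is not free over $C$, then it lies in a finite set $X$ with $\delta(X/C)=0$. The set $C\cup X$ is reached by primitive steps only, so $x\in\acl(C)$. Hence every point which is not algebraic over $C$ is free over $C$. In particular, an $\omega$-saturated model has free points over every finite strong set.

Together with Lemma~\ref{lem:amalg}, this shows that the isomorphisms between finite strong subsets of two $\omega$-saturated models of $T$ form a back and forth system. It contains the empty map. So $T$ is complete, hence decidable, and these isomorphisms are elementary.

It follows that there is only one non algebraic $1$-type over each finite strong set, so $T$ is strongly minimal. Finally, by the definition of $\cK$, every set of two points is strong. So all pairs of distinct points have the same type, and therefore $\acl(\emptyset)=\emptyset$ and $\acl(a)=\{a\}$ for all $a$.
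\end{proof}

\begin{thebibliography}{99}

\bibitem{Bal} J.~T. Baldwin, \emph{Strongly minimal Steiner systems III: path graphs and sparse configurations}, arXiv:2201.11566.

\bibitem{BalPao} J.~T. Baldwin and G.~Paolini, \emph{Strongly minimal Steiner systems I: existence}, J. Symb. Log. 86 (2021).

\bibitem{BGG} E.~B\"orger, E.~Gr\"adel and Y.~Gurevich, \emph{The classical decision problem}, Springer, 1997.

\bibitem{CheSim} A.~Chernikov and P.~Simon, \emph{Externally definable sets and dependent pairs}, Israel J. Math. 194 (2013).

\bibitem{Eva} D.~M. Evans, \emph{Trivial stable structures with non-trivial reducts}, J. London Math. Soc. 72 (2005).

\bibitem{EHN} D.~M. Evans, J.~Hubi\v{c}ka and J.~Ne\v{s}et\v{r}il, \emph{Automorphism groups and Ramsey properties of sparse graphs}, Proc. London Math. Soc. 119 (2019).

\bibitem{GLR} R.~L. Graham, K.~Leeb and B.~L. Rothschild, \emph{Ramsey's theorem for a class of categories}, Adv. Math. 8 (1972).

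\bibitem{Hru93} E.~Hrushovski, \emph{A new strongly minimal set}, Ann. Pure Appl. Logic 62 (1993).

\bibitem{Hru19} E.~Hrushovski, \emph{Definability patterns and their symmetries}, arXiv:1911.01129.

\bibitem{KPT} A.~S. Kechris, V.~G. Pestov and S.~Todor\v{c}evi\'c, \emph{Fra\"iss\'e limits, Ramsey theory, and topological dynamics of automorphism groups}, Geom. Funct. Anal. 15 (2005).

\bibitem{She} S.~Shelah, \emph{Dependent first order theories, continued}, Israel J. Math. 173 (2009).

\bibitem{SheSim} S.~Shelah and P.~Simon, \emph{Adding linear orders}, J. Symb. Log. 77 (2012).

\bibitem{Sim} P.~Simon, \emph{A guide to NIP theories}, Lecture Notes in Logic 44, Cambridge University Press, 2015.

\bibitem{Zie} M.~Ziegler, \emph{An exposition of Hrushovski's new strongly minimal set}, Ann. Pure Appl. Logic 164 (2013).

\end{thebibliography}

\end{document}
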